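\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\db}{\overline{\partial}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The optimal stability exponent for a two-dimensional inverse
boundary value problem with data on a part of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
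\maketitle

\begin{abstract}
We study the recovery of a complex potential in the planar Schr\"odinger
equation from Cauchy data on an arbitrary open part $\Gamma$ of the
boundary. For potentials bounded in $W^s_2$, $s>0$, we prove a logarithmic
stability estimate in $L^2$ with exponent $s/2$, and we show that this rate
is exact whenever $\Gamma$ omits an arc. For data on the whole boundary
the exponent is $s$.
\end{abstract}

This paper determines how stably a potential in a planar domain depends on
Cauchy data taken on a part of the boundary.

For data on the whole boundary, uniqueness for general potentials goes back
to Bukhgeim \cite{Bu}. It was proved in $L^p$ for $p>2$ by Bl{\aa}sten,
Imanuvilov and Yamamoto \cite{BIY}, for $p>4/3$ by Bl{\aa}sten, Tzou and
Wang \cite{BTW}, and for $p>1$ by C\^arstea and Wang \cite{CW} and
Feizmohammadi \cite{Fe}. Logarithmic estimates originate with Alessandrini
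\cite{Al}, and by Mandache \cite{Man} the logarithm cannot be avoided. In
the plane, Novikov and Santacesaria \cite{NS} proved such an estimate for
$C^2$-potentials, and Santacesaria \cite{San} obtained an exponent growing
with the smoothness for potentials of conductivity type. The result closest
to ours is Theorem 2.1 of \cite{BIY}. It gives the exponent $s/2$ from data
on the whole boundary, for $W^s_2$-potentials with
$s\in(0,1]\setminus\{\frac12\}$ whose difference lies in $\mathring W^s_2$.

For data on an arbitrary arc, uniqueness is due to Imanuvilov, Uhlmann and
Yamamoto \cite{IUY}; see Guillarmou and Tzou \cite{GT} for surfaces.
Stability with partial data has been studied mainly in higher dimensions.
There are double logarithmic estimates \cite{HW1,CDR}, and logarithmic
estimates if the inaccessible part is flat or spherical \cite{HW2} or the
coefficient is known near the boundary \cite{AK}.

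We prove that the estimate of \cite{BIY} needs the data on one arc only,
holds for all $s>0$, and requires no boundary condition on the potentials.
We then prove a matching lower bound, for every smooth domain and every
$\Gamma$ which omits an arc. Since the full data give the exponent $s$, the
loss of an arc, however short, exactly halves the exponent.

Section 1 sets up the problem and Section 2 contains the two theorems.
Sections 3--5 prove the stability estimate. Section 6, which can be read
independently, proves the lower bound.

\section{Formulation}
Throughout, $X\subset\R^2$ is a bounded domain with $C^\infty$-boundary,
possibly multiply connected, $\Gamma\subset\partial X$ is open and nonempty,
and $\Gamma_0=\partial X\setminus\Gamma$. Potentials are complex valued, and
$L_q(x,D)u=\Delta u+qu$. We put
$H_\Gamma=\{f\in W_2^{1/2}(\partial X);\ f=0\text{ on }\Gamma_0\}$.

\begin{definition}
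For $q\in L^2(X)$, the \emph{Cauchy data on $\Gamma$} are
\[
\mathcal C^\Gamma_q=\{(u|_{\partial X},\partial_\nu u)\in
H_\Gamma\times H_\Gamma^*;\ u\in W^1_2(X),\ L_q(x,D)u=0,\ u|_{\Gamma_0}=0\}.
\]
With $\mathcal X^\Gamma_q$ the set of such solutions of norm one in
$W_2^1(X)$, we set
\[
d(\mathcal C^\Gamma_{q_1},\mathcal C^\Gamma_{q_2})=
\sup_{u_j\in\mathcal X^\Gamma_{q_j}}\Big|\int_X(q_1-q_2)u_1u_2\,dx\Big|.
\]
\end{definition}

For $\Gamma=\partial X$ this is the quantity used in \cite{BIY}, and it
decreases when $\Gamma$ shrinks. By Green's formula it vanishes if the Cauchy
data agree. If zero is not a Dirichlet eigenvalue, $\mathcal C^\Gamma_q$ is
the graph of the local Dirichlet-to-Neumann map
$\Lambda_q^\Gamma:H_\Gamma\to H_\Gamma^*$. The integral above then equals
$\langle(\Lambda^\Gamma_{q_2}-\Lambda^\Gamma_{q_1})u_2,u_1\rangle$, so that
\begin{equation}\label{DN}
d(\mathcal C^\Gamma_{q_1},\mathcal C^\Gamma_{q_2})\le
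C\norm{\Lambda^\Gamma_{q_1}-\Lambda^\Gamma_{q_2}}.
\end{equation}

{\bf Notations.} We identify $\R^2$ with $\C$. Positive constants $C,c$ may
depend on $X,\Gamma$ and on $s,M,K$ below, but never on the large parameter
$\tau$. We write $a\asymp b$ for $ca\le b\le Ca$. Dot products are bilinear.

\section{Main results}

\begin{theorem}\label{T1}
Let $s,M>0$ and $\norm{q_j}_{W^s_2(X)}\le M$, $j=1,2$. Suppose that
$d=d(\mathcal C^\Gamma_{q_1},\mathcal C^\Gamma_{q_2})<1$.

{\bf A)} With $C=C(X,\Gamma,s,M)$ we have
\[
\norm{q_1-q_2}_{L^2(X)}\le C\Big(1+\ln\frac1d\Big)^{-s/2}.
\]

{\bf B)} If $q_1-q_2$ is supported in a compact set
$K\subset\overline X\setminus\Gamma_0$, then, with $C$ depending also on $K$,
\[
\norm{q_1-q_2}_{L^2(X)}\le C\Big(1+\ln\frac1d\Big)^{-s}.
\]
In particular, this holds without any support condition if
$\Gamma=\partial X$.
\end{theorem}

For $d=0$ the conclusion is $q_1=q_2$. For $d\ge1$ one trivially has
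$\norm{q_1-q_2}_{L^2(X)}\le2Md$. The exponent in B) is the one attained by
Mandache's potentials $n^{-s}e^{in\theta}\phi(r)$ in a disc \cite{Man}. The
second theorem shows that the smaller exponent in A) is optimal too.

\begin{theorem}\label{T2}
Let $\overline\Gamma\ne\partial X$ and $s,M>0$. There is $c>0$ with the
following property. For every sufficiently small $\delta>0$ there are
$q_1,q_2\in C^\infty(\overline X)$, vanishing near $\overline\Gamma$ and not
having zero as a Dirichlet eigenvalue, such that
\[
\norm{q_j}_{W^s_2(X)}\le M,\qquad
\norm{\Lambda^\Gamma_{q_1}-\Lambda^\Gamma_{q_2}}\le\delta,\qquad
\norm{q_1-q_2}_{L^2(X)}\ge c\Big(\ln\frac1\delta\Big)^{-s/2}.
\]
\end{theorem}

Together with \eqref{DN}, the theorems give the order of the modulus of
continuity.

\begin{corollary}
If $\overline\Gamma\ne\partial X$, then for all $s,M>0$, as $\delta\to0$,
\[
\sup\big\{\norm{q_1-q_2}_{L^2(X)};\ \norm{q_j}_{W^s_2(X)}\le M,\
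d(\mathcal C^\Gamma_{q_1},\mathcal C^\Gamma_{q_2})\le\delta\big\}
\asymp\Big(\ln\frac1\delta\Big)^{-s/2}.
\]
The same holds with $\norm{\Lambda^\Gamma_{q_1}-\Lambda^\Gamma_{q_2}}$ in
place of $d$, among the potentials for which these maps exist.
\end{corollary}

The potentials in Theorem \ref{T2} are complex. We do not decide whether the
exponent in A) can be raised within the subclass of real potentials.

The proofs rest on the following ideas.
\begin{enumerate}
\item For Theorem \ref{T1} we use Bukhgeim's solutions with phases that are
real on $\Gamma_0$, as in \cite{IUY,GT}. The boundary condition is obtained by
reflection, as in Isakov \cite{Is} and Tzou \cite{Tz}. We follow \cite{AFR} in
estimating remainders by negative Sobolev norms, and \cite{BIY} in absorbing
errors in $L^2$; for averaging over phases see also \cite{HT,CW}. Stationary
phase is replaced by an average over a finite-dimensional space of phases.
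At distance $y$ from $\Gamma_0$ this resolves tangential lengths
$1/(\tau y)$, and the balance $y=\tau^{-1/2}$ produces the exponent $s/2$.
\item For Theorem \ref{T2} we place a wave packet in a thin layer along
$\Gamma_0$. As in \cite{Man}, it has frequencies essentially of one sign. Its
effect on the data is then cancelled by a tiny perturbation away from the
layer. This is made possible by a weak oscillating background potential.
\end{enumerate}

\section{Key lemmas and definitions}
Push $\partial X$ outward along the normal by a small nonnegative function in
$C_0^\infty(\Gamma)$ which is not identically zero and, in case B), is positive
on $K\cap\partial X$. We get a smooth domain $\widetilde X\supset X$ with
$\Gamma_0\subset\partial\widetilde X$, with $K\subset\widetilde X$ in case B),
and with a point $P\in\partial\widetilde X\setminus\overline X$.

Let $S$ be the Schottky double of $\widetilde X$. It is a compact Riemann
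surface with an antiholomorphic involution $\sigma$ whose fixed set is
$\partial\widetilde X$. Fix a smooth $\sigma$-invariant conformal metric on
$S$, with area element $dA$. Fix a smooth function $y$ with $y\circ\sigma=-y$,
$y>0$ in $\widetilde X$ and $dy\neq0$ on $\partial\widetilde X$. Removing two
small closed discs centred at $P$ gives $\sigma$-invariant smooth domains with
$\overline X\subset\Sigma\Subset\Sigma'\Subset S\setminus\{P\}$.

Every noncompact Riemann surface has a holomorphic vector field without zeros
\cite[\S30]{Fo} and, being Stein, a holomorphic embedding into some $\C^n$
\cite[\S5.3]{Ho}. Apply this to $S\setminus\{P\}$ and call the vector field
$\partial$. Replace each component $g$ of the embedding by the pair
$g+\overline{g\circ\sigma}$, $i(g-\overline{g\circ\sigma})$. This gives an
embedding $F$ with $F\circ\sigma=\overline F$, bi-Lipschitz on
$\overline{\Sigma'}$.

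Let $\Phi_1,\dots,\Phi_N$ be a basis, modulo constants, of the space of
functions that are real polynomials of degree at most five in $F$. Note that
$N\ge5$. For $t\in\R^N$ set
\[
\Phi_t=\sum t_k\Phi_k,\qquad\Psi=2\im(\Phi_1,\dots,\Phi_N),\qquad
E=E_t=e^{i\tau t\cdot\Psi}=e^{\tau(\Phi_t-\overline{\Phi_t})}.
\]
Then $\Phi_t\circ\sigma=\overline{\Phi_t}$. We also put
\[
k(z,w)=\frac1{1+\tau|\Psi(z)-\Psi(w)|},\qquad
m(z)=\frac1{\tau(1+\tau|y(z)|)}.
\]

\begin{lemma}\label{geom}
For $z,w\in\Sigma'$ and $\eta>0$ we have $|\Psi(z)|\asymp|y(z)|$ and
\begin{gather}
|\Psi(z)-\Psi(w)|\asymp|y(z)-y(w)|+|y(z)|\dist(z,w),\label{metric}\\
\operatorname{area}\{w\in\Sigma';\ |\Psi(w)-\Psi(z)|\le\eta\}
\le\frac{C\eta^2}{\eta+|y(z)|},\qquad
\int_{\Sigma'}k(z,w)^3dA(w)\le Cm(z).\label{area}
\end{gather}
\end{lemma}
\begin{proof}
The upper bound in \eqref{metric} holds because $\Psi/y$ is smooth. For the
lower bound write $F=F'+iF''$ and $F''=yg$ with $g$ smooth. Since
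$2|F''|=|F-F\circ\sigma|\ge c|y|$, we have $|g|\ge c$.

Put $a\odot b=a\otimes b+b\otimes a$, so that $|a\odot b|\ge|a||b|$ for real
vectors. The entries of $F''$ and $F'\odot F''$ are $\im F_j$ and
$\im(F_jF_l)$, hence linear functions of $\Psi$. With $D=|\Psi(z)-\Psi(w)|$ it
follows that
\[
|F''(z)-F''(w)|+|(F'(z)-F'(w))\odot F''(z)|\le CD.
\]
Thus $|y(z)|\dist(z,w)\le CD$, and then
\[
c|y(z)-y(w)|\le|F''(z)-F''(w)|+|y(z)||g(z)-g(w)|\le CD.
\]
This is \eqref{metric}. Taking $y(w)=0$ gives $|\Psi|\asymp|y|$.

The set in \eqref{area} lies in
$\{|y-y(z)|\le C\eta,\ \dist(\cdot,z)\le C\eta/|y(z)|\}$, which gives the area
bound. Summing over $\eta=2^j/\tau$, $j\ge0$, gives the integral bound.
\end{proof}

\begin{lemma}\label{sidon}
Let $\delta$ be small, $0<\eta\le\delta^{10}$, $z_0\in\Sigma'$ and
$|y(z_0)|\ge\delta$. Then
\[
Z(z_0)=\{(z,w)\in\Sigma'\times\Sigma';\ |\Psi(w)-\Psi(z)-\Psi(z_0)|\le\eta\}
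\]
has measure at most $C\eta^{11/5}/\delta$, and $\dist(z,w)\ge c\delta$ on it.
\end{lemma}
\begin{proof}
The last claim follows from $|\Psi(z_0)|\ge c\delta$. Let $(z,w)\in Z(z_0)$.
If $Q$ is a complex polynomial in $F$ of degree five with bounded
coefficients, then $Q-Q\circ\sigma$ is a bounded linear function of $\Psi$.
Hence
\begin{equation}\label{six}
|Q(w)-Q(\sigma w)-Q(z)+Q(\sigma z)-Q(z_0)+Q(\sigma z_0)|\le C\eta.
\end{equation}
Suppose that the mutual distances of $z,\sigma z,z_0,\sigma z_0$ are at least
$r$. One of these points is at distance at least $r/2$ from both $w$ and
$\sigma w$. A product $Q$ of five affine functions of $F$ vanishes at the
other five points in \eqref{six} and has $|Q|\ge cr^5$ at this one. So
$r\le C\eta^{1/5}$.

As $\dist(z_0,\sigma z_0)\ge c\delta$, the point $z$ must lie within
$C\eta^{1/5}$ of $\{z_0,\sigma z_0\}\cup\partial\widetilde X$, that is, in a
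set of area $C\eta^{1/5}$. The same holds for $w$. Finally, one of $z,w$ has
$|y|\ge c\delta$. When the other is fixed, \eqref{area} confines this one to a
set of area $C\eta^2/\delta$.
\end{proof}

Let $B$ be the unit ball of $\R^N$. Fix
$\chi(p)=\int\widehat\chi(t)e^{it\cdot p}dt$ with
$\widehat\chi\in C_0^\infty(B)$, $\chi\ge0$ and $\chi(0)>0$. Set
\[
\varrho=\tau^{-1/2},\quad Y=\{z\in X;\ \dist_{\R^2}(z,\partial X)>\varrho\}
\quad\text{in case A)},\qquad \varrho=\tau^{-1},\quad Y=K\quad\text{in case B)}.
\]
In both cases $\tau y\ge c/\varrho$ on $Y$. For $z_0\in Y$ define
\[
\mathcal Kf(z_0)=\frac1{m(z_0)}\int_X\chi\big(\tau(\Psi(z)-\Psi(z_0))\big)f(z)\,dx.
\]
The next lemma takes the place of the stationary phase lemma of \cite{BIY}.

\begin{lemma}\label{ident}
Let $q\in W^s_2(X)$, with $\supp q\subset K$ in case B). For large $\tau$,
\[
\norm q_{L^2(X)}\le C\norm{\mathcal Kq}_{L^2(Y)}+C\varrho^s\norm q_{W^s_2(X)}.
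\]
\end{lemma}
\begin{proof}
For small $c$, the set
$\{z\in X;\ |y(z)-y(z_0)|\le c/\tau,\ \dist(z,z_0)\le c/(\tau y(z_0))\}$ has
area comparable to $m(z_0)$. So \eqref{metric} gives $\mathcal K1\ge c$ on $Y$.

Since $m(z)/m(z_0)\le C/k(z,z_0)$, the kernel $k^4(z,z_0)/m(z_0)$ has bounded
integrals in each variable by \eqref{area}. By Schur's test it defines a
bounded operator on $L^2$. Hence $\mathcal K$ is bounded.

For $f\in W^1_2(X)$ there is $g$ with $\norm g_{L^2}\le C\norm f_{W^1_2}$ and
$|f(z)-f(z_0)|\le|z-z_0|(g(z)+g(z_0))$ almost everywhere \cite{Ha}. Also
$|z-z_0|\le C\varrho/k(z,z_0)$ by \eqref{metric}. The same Schur bound gives
$\norm{\mathcal Kf-f\mathcal K1}_{L^2(Y)}\le C\varrho\norm f_{W^1_2}$. By
interpolation, with $s'=\min\{s,1\}$,
\[
\norm q_{L^2(Y)}\le C\norm{\mathcal Kq}_{L^2(Y)}+C\varrho^{s'}\norm q_{W^{s'}_2(X)}.
\]

In case A), let $\pi$ shift $X\setminus Y$ by $\varrho$ along the inner
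normal. Then $\norm{q\circ\pi}_{L^2(X\setminus Y)}\le C\norm q_{L^2(Y)}$, and
$\norm{q-q\circ\pi}_{L^2(X\setminus Y)}\le C\varrho^{s'}\norm q_{W_2^{s'}}$ by
interpolation between $L^2$ and $W^1_2$. So in both cases the left side may be
replaced by $\norm q_{L^2(X)}$. For $s>1$ we conclude with
$\varrho\norm q_{W^1_2}\le\varepsilon\norm q_{L^2}
+C_\varepsilon\varrho^s\norm q_{W^s_2}$.
\end{proof}

\section{Preliminary estimates}
In Sections 4 and 5, $\norm\cdot_\theta$ is the norm of $W^\theta_2(S)$, and
$\alpha>0$ is a small constant which may decrease from line to line. Fix
$\kappa\in C_0^\infty(\Sigma')$ equal to one on $\Sigma$. For $v$ supported in
$\supp\kappa$ put
\[
A_v(t)=\norm{E_tv}_{-1},\qquad B_\tau=\{t\in B;\ |t|\ge\tau^{-1/2}\}.
\]
Majorize the indicator of $B$ by a smooth compactly supported function, expand
the square and use \eqref{area}. This gives
\begin{equation}\label{planch}
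\int_B\Big|\int E_tv\,dA\Big|^2dt\le C\iint k^3(z,w)|v(z)v(w)|\,dA\,dA
\le C\int|v|^2m\,dA.
\end{equation}

\begin{proposition}\label{Av}
Let $0<\theta\le\frac14$ and $\tau\ge2$. Then
\begin{align}
\sup_{B_\tau}A_v&\le C\tau^{-\alpha}\norm v_\theta,\label{a}\\
\norm{A_v}_{L^2(B)}&\le C\tau^{-1}\ln\tau\,\norm v_1,\label{b}\\
\norm{A_v}_{L^4(B)}&\le C\tau^{-1/2}\ln\tau\,\norm v_0,\label{c}\\
\norm{A_v}_{L^4(B_\tau)}&\le C\tau^{-1/2-\alpha}\norm v_\theta.\label{d}
\end{align}
\end{proposition}
\begin{proof}
The functions $\partial\Phi_\omega$, $|\omega|=1$, form a compact family of
nonzero holomorphic functions. Locally in $(\omega,z)$, each is a monic
polynomial of bounded degree times a factor bounded below. Hence
$\{z\in\Sigma';\ |\partial\Phi_\omega|\le2\eta\}$ has area at most
$C\eta^{\gamma}$, with $\gamma>0$ independent of $\omega$.

Take $\omega=t/|t|$, and let $\kappa'\in C_0^\infty(\Sigma')$ equal one on
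$\supp\kappa$. Insert a cutoff depending on $|\partial\Phi_\omega|/\eta$, and
integrate by parts where $|\partial\Phi_\omega|\ge\eta$, using
$\partial E=\tau|t|E\,\partial\Phi_\omega$. A product of two
$W_2^1$-functions belongs to $L^2\cap W^1_1$, so
\[
\Big|\int\kappa'Eg_1g_2\,dA\Big|\le
C(\eta^{\gamma/2}+\tau^{-1/2}\eta^{-2})\norm{g_1}_1\norm{g_2}_1,\qquad t\in B_\tau.
\]
With $\eta=\tau^{-1/8}$, multiplication by $\kappa'E$ has norm
$O(\tau^{-\alpha})$ from $W_2^1$ to $W_2^{-1}$. It is also bounded from $L^2$
to $W_2^{-1}$, and interpolation gives \eqref{a}.

The kernel of $(1-\Delta_S)^{-1/2}$ is $O(1/\dist)$. Its part with
$\dist\le1/\tau$ has norm $O(1/\tau)$ on $L^2$, and $\tau^{-2}\le Cm$. To the
other part apply \eqref{planch} for each value of the outer variable. We obtain
\begin{equation}\label{L2}
\norm{A_v}^2_{L^2(B)}\le C\ln\tau\int|v|^2m\,dA.
\end{equation}
Split $v$ into $O(\ln\tau)$ pieces $v_\delta$, supported in
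$\delta<|y|\le2\delta$ for $\delta=2/\tau,4/\tau,\dots$, and in $|y|\le2\delta$
for $\delta=1/\tau$. On each piece $m\le C\tau^{-2}\delta^{-1}$. The trace
theorem gives $\norm g_{L^2(|y|\le2\delta)}\le C\delta^{1/2}\norm g_1$, and
\eqref{b} follows. By duality, $A_{v_\delta}\le C\delta^{1/2}\norm{v_\delta}_0$.
With \eqref{L2} this yields
$\norm{A_{v_\delta}}_{L^4(B)}^4\le C\tau^{-2}\ln\tau\norm{v_\delta}_0^4$.
Summing by the Cauchy--Schwarz inequality proves \eqref{c}.

For \eqref{d}, use a smooth cutoff in $y/\delta$ to write $v=v'+v''$, with $v'$
supported in $|y|\le2\delta$ and $v''$ in $|y|\ge\delta$. The Sobolev and
H\"older inequalities give $\norm{v'}_0\le C\delta^{\theta/2}\norm v_\theta$,
and we apply \eqref{c} to $v'$. By \eqref{a} and \eqref{L2},
\[
\norm{A_{v''}}_{L^4(B_\tau)}^2\le\norm{A_{v''}}_{L^2(B)}\sup_{B_\tau}A_{v''}
\le C\tau^{-1-\alpha}\delta^{-3/2}\ln\tau\,\norm v_\theta^2.
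\]
The choice $\delta=\tau^{-\alpha/3}$ proves \eqref{d} with a smaller $\alpha$.
\end{proof}

Define $V_j$ by $V_j\,dA=q_j\,dx$ on $X$, by $V_j\circ\sigma=V_j$, and by
$V_j=0$ outside $X\cup\sigma X$. We have $\Delta_S=J\partial\db$ with $J$
smooth and positive on $S\setminus\{P\}$. Put $v_j=-V_j/J$ and
$\theta=\min\{s,\frac14\}$. Since $\theta<\frac12$, extension by zero gives
$\norm{v_j}_\theta\le C$.

Let $G$ invert $\partial\db$ on $\Sigma'$ with zero Dirichlet condition, and
set $T=\kappa\partial G\kappa$ and $\overline T=\kappa\db G\kappa$. These
operators and their transposes $T',\overline T{}'$ map $W_2^{-1}$ to $L^2$ and
$L^2$ to $W_2^1$, and their kernels are $O(1/\dist)$. On $\Sigma$ we have
$\db Tg=\partial\overline Tg=g$.

\begin{proposition}\label{CGO}
For $\tau\ge\tau_0$ and $t\in B_\tau$, the equations
\begin{equation}\label{r}
r_1=T\overline E\,\overline TEv_1(1+r_1),\qquad
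r_2=\overline T\,\overline ETEv_2(1+r_2)
\end{equation}
have solutions with $\norm{r_j}_1\le CA_{v_j}(t)$. The functions
$u_1=e^{\tau\Phi_t}(1+r_1)$ and $u_2=e^{-\tau\overline{\Phi_t}}(1+r_2)$ satisfy
$(\Delta_S+V_j)u_j=0$ in $\Sigma$.
\end{proposition}
\begin{proof}
In two dimensions $\norm{v_jr}_{\theta/2}\le C\norm{v_j}_\theta\norm r_1$. By
\eqref{a}, the linear parts of \eqref{r} have norm $O(\tau^{-\alpha})$ on
$W_2^1(S)$. The constant terms have norm at most $CA_{v_j}(t)$, so the Neumann
series gives $r_j$. On $\Sigma$ we have $\partial(E\db r_1)=Ev_1(1+r_1)$, whence
$\partial\db u_1=e^{\tau\overline{\Phi_t}}\partial(E\db r_1)=v_1u_1$. Likewise
$\db\partial u_2=e^{-\tau\Phi_t}\db(E\partial r_2)=v_2u_2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
Write $q=q_1-q_2$, $\norm q=\norm q_{L^2(X)}$, $V=V_1-V_2$ and
$g^\sigma=g\circ\sigma$. Unmarked integrals are taken over $S$ against $dA$.

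For $t\in B_\tau$, the function $U_j=u_j-u_j^\sigma$ solves
$L_{q_j}(x,D)U_j=0$ in $X$ and vanishes on $\Gamma_0$, and
$\norm{U_j}_{W^1_2(X)}\le e^{C\tau}$. Since $V$ is even,
$\int_XqU_1U_2\,dx=\int V(u_1u_2-u_1u_2^\sigma)$. That is,
\begin{equation}\label{id}
\int VE=\int_XqU_1U_2\,dx+\int V+\int V(r_1+r_2)+\int Vr_1r_2^\sigma
-\int VE(r_1+r_2+r_1r_2).
\end{equation}
Put $b_1=T'V$ and $b_2=\overline T{}'V$, so that $\norm{b_j}_1\le C\norm q$.
For all $t\in B$ define
\[
I_1=\int b_1\overline E\,\overline T(Ev_1),\qquad
I_2=\int b_2\overline ET(Ev_2),\qquad
e(t)=\int VE-\int V-I_1-I_2.
\]
Transposing the Cauchy operators, and using \eqref{r} when $t\in B_\tau$, we
get
\[
|I_j(t)|\le CA_{b_j}(-t),\qquad
\Big|\int Vr_j-I_j\Big|\le CA_{b_j}(-t)\norm{v_jr_j}_0
\le CA_{b_j}(-t)A_{v_j}(t).
\]
So on $B_\tau$, \eqref{id} gives
\[
|e(t)|\le e^{C\tau}d+C\sum_j\big(A_V(t)+A_{b_j}(-t)\big)A_{v_j}(t)
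+C\norm qA_{v_1}(t)A_{v_2}(t).
\]
The set $B\setminus B_\tau$ has measure at most $C\tau^{-5/2}$, and
$|e|\le C\norm q$ there. Proposition \ref{Av} now yields
\begin{equation}\label{err}
\norm e_{L^2(B)}\le e^{C\tau}d+C\tau^{-1-\alpha}\norm q,\qquad
\norm{I_j}_{L^2(B)}\le C\tau^{-1}\ln\tau\,\norm q.
\end{equation}

For $z_0\in Y$ let
$\mathcal Sg(z_0)=m(z_0)^{-1}\int_B\widehat\chi(t)e^{-i\tau t\cdot\Psi(z_0)}g(t)\,dt$.
The dual of \eqref{planch} is $\int_Ym|\mathcal Sg|^2\le C\norm g_{L^2(B)}^2$.
Hence
\begin{equation}\label{S}
\norm{\mathcal Sg}_{L^2(Y\cap\{y\le\delta\})}\le
C\tau\delta^{1/2}\norm g_{L^2(B)},\qquad\delta\ge1/\tau.
\end{equation}
If $z_0\in Y$ and $y(z)\le0$, then $\tau|\Psi(z)-\Psi(z_0)|\ge c\tau^{1/2}$.
Also $\tau|\Psi(z_0)|\ge c\tau^{1/2}$. As $\chi$ decreases rapidly, both the
constant $\int V$ and the part of $\int VE$ over $\sigma X$ become negligible
after applying $\mathcal S$. Thus
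\begin{equation}\label{K}
\mathcal Kq=\mathcal Se+\mathcal SI_1+\mathcal SI_2+O(\tau^{-1}\norm q)
\quad\text{on }Y.
\end{equation}
By \eqref{err} and \eqref{S},
$\norm{\mathcal Se}_{L^2(Y)}\le e^{C\tau}d+C\tau^{-\alpha}\norm q$.

Take $\delta=\tau^{-1/50}$ and $\eta=1/(\tau\delta)$. On
$Y\cap\{y\le\delta\}$, the norm of $\mathcal SI_j$ is at most
$C\delta^{1/2}\ln\tau\norm q$. For $y(z_0)\ge\delta$ we integrate first in $t$,
which produces the factor $\chi(\tau(\Psi(w)-\Psi(z)-\Psi(z_0)))$. Its rapid
decrease and the distance bound in Lemma \ref{sidon} give
\[
|\mathcal SI_j(z_0)|\le\frac{C\tau^2}\delta\iint_{Z(z_0)}|b_j(z)v_j(w)|\,dA\,dA
+C\tau^{-1}\norm q.
\]
For fixed $(z,w)$, the points $z_0$ with $y(z_0)\ge\delta$ and
$(z,w)\in Z(z_0)$ fill an area at most $C\eta^2/\delta$, by \eqref{area}. By the
Cauchy--Schwarz inequality and Lemma \ref{sidon}, the squared $L^2$-norm of the
first term is at most
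\[
C\frac{\tau^4}{\delta^2}\cdot\frac{\eta^{11/5}}\delta\cdot\frac{\eta^2}\delta
\norm q^2=C\tau^{-9/250}\norm q^2.
\]

Inserting these bounds into \eqref{K} and Lemma \ref{ident}, we obtain
\[
\norm q\le e^{C_1\tau}d+C\tau^{-\alpha}\norm q+C\varrho^s.
\]
For $\tau\ge\tau_1$ the middle term is absorbed. If $d=0$, let
$\tau\to\infty$. Otherwise take $\tau=\tau_1+\frac1{2C_1}\ln\frac1d$, so that
the first term is at most $Cd^{1/2}$. Since $\varrho^s=\tau^{-s/2}$ in case A)
and $\varrho^s=\tau^{-s}$ in case B), the theorem follows. \qed

\section{Proof of Theorem \ref{T2}}
The notation of Sections 3--5 is no longer in force.

\medskip\noindent{\bf Reduction to a cylinder.}
Let $\T=\R/2\pi\mathbb Z$ and $Z=\{\zeta=x+iy;\ x\in\T,\ |y|<16\}$. The
function $-\cos\zeta$ maps the rectangle $(0,\pi)\times(0,16)$ conformally onto
a half ellipse, and the three sides other than $y=16$ onto its flat side. By
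the Riemann mapping theorem and its boundary regularity, the closed half
ellipse embeds smoothly and conformally into
$\overline X\setminus\overline\Gamma$, with exactly the flat side going to
$\partial X$. We identify the rectangle with its image in $X$.

We use functions $\rho\in C_0^\infty(Z)$ which are even in $x$ and in $y$,
vanish near $y=0$, and satisfy $\norm\rho_{C^1(Z)}\le\frac14$. Restricted to the
rectangle and extended by zero, they are smooth on $\overline X$ and vanish
near $\overline\Gamma$. Put $q_\rho=-\Delta\rho-\nabla\rho\cdot\nabla\rho$ in
$X$. The substitution $u=e^\rho v$ turns $L_{q_\rho}(x,D)u=0$ into the coercive
equation
\begin{equation}\label{cond}
\operatorname{div}(e^{2\rho}\nabla v)=0.
\end{equation}
So zero is not a Dirichlet eigenvalue.

Let $\mathcal H_\rho\subset W_2^1(X)$ be the space of solutions of
\eqref{cond} vanishing on $\Gamma_0$. By odd reflection in $x$ and $y$, each
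$v\in\mathcal H_\rho$ extends from the rectangle to a solution on $Z$. Define
the compact symmetric forms
\[
B_\rho(\eta)(v,v')=\int_Z\eta\,e^{2\rho}\nabla v\cdot\nabla v'\,dx\,dy,
\qquad v,v'\in\mathcal H_\rho.
\]
We have $\langle\Lambda^\Gamma_{q_\rho}v,v'\rangle
=\int_Xe^{2\rho}\nabla v\cdot\nabla v'$. Hence the derivative of
$\rho\mapsto\Lambda^\Gamma_{q_\rho}$ in the direction $\eta$ is
$\frac12B_\rho(\eta)$. By coercivity, the second derivative is bounded with
respect to the $L^\infty$-norm.

\medskip\noindent{\bf The potentials.}
Fix an integer $m\ge s+3$, a large constant $A$ and a small constant $c_0>0$.
For a large integer $n$ set
\[
\tau=2^n,\quad\xi=A\sqrt\tau,\quad h=1/\xi,\quad\mu=e^{-\tau^{1/4}},\quad
\epsilon=\mu^{m+4}.
\]
Thus $\tau h=\xi/A^2$. For each fixed $C$, both $\tau^C\mu$ and
$\epsilon^{-C}e^{-\xi/12}$ tend to zero.

Let $\phi\neq0$ be smooth, even and supported in $\frac12\le|y|\le1$. The
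boundary layer is
\[
\beta=c_0\xi^{-s-5/4}\phi(y/h)\alpha(x),\qquad
\alpha(x)=\exp\big(-\xi(i\cos x+\cos^2x)\big).
\]
Then
\begin{equation}\label{beta}
\norm\beta_{L^2(Z)}\asymp c_0\xi^{-s-2},\qquad
|\nabla\beta|\le C\xi^{-1/4}|\alpha|,\qquad
\norm\beta_{W^k_2(X)}\le C_kc_0\xi^{k-s-2}.
\end{equation}
For the last bound, note that the change of variables is regular near
$x=\pi/2$. Elsewhere $\beta$ and its derivatives are $O(e^{-c\xi})$, while the
change of variables costs only powers of $\xi$ on $y\ge h/2$. Nonintegral $k$
follow by interpolation.

The background consists of two layers, at $y_1=5$ and $y_2=11$. For
$0\le l\le n$ define integers
\[
N_{1,l}=\tau\min\{1,(l+2)2^{1-l}\},\qquad N_{2,l}=\tau,\qquad
\lambda_{j,l}=2\tau+2\sum_{l'<l}N_{j,l'}.
\]
The $N_{j,l}$ are nonincreasing in $l$, and $\lambda_{1,l}\le26\tau$. Let
$\Theta\in C_0^\infty(0,2)$ increase from $0$ to $1$ on $[0,\mu]$, equal $1$ on
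$[\mu,1]$, and satisfy $|\Theta^{(k)}|\le C_k\mu^{-k}$. Put
\[
\rho_0=2\epsilon\sum_{j=1}^2\sum_{l=0}^n\cos(\lambda_{j,l}x)\,
e^{-\lambda_{j,l}(y_j-|y|)}\Theta(y_j-|y|).
\]
Then $\norm{\rho_0}_{C^m(Z)}\le\mu^3$.

Finally let $\delta(y)=\min_j\big||y|-y_j\big|$. Let $\mathcal E$ be the convex
balanced set of smooth $\eta$ which are even in $x$ and in $y$, are supported
in $\{\delta(y)\le2\}$, and have all derivatives of orders $0,\dots,m$ bounded
by $\epsilon^2e^{-\tau\delta(y)}$.

\begin{proposition}\label{cancel}
Let $A$, and then $n$, be sufficiently large. For every
$\rho\in\rho_0+[0,1]\beta+\mathcal E$ there is $\eta\in\mathcal E$ with
$\norm{B_\rho(\beta+\eta)}\le e^{-\tau}$.
\end{proposition}

We first deduce the theorem. Take an integer $L\ge e^\tau$. Starting from
$\rho_0$, put $\rho_{k+1}=\rho_k+(\beta+\eta_k)/L$ for $0\le k<L$, where
$\eta_k$ is given by the proposition for $\rho_k$. This is allowed because
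$\mathcal E$ is convex and contains zero. For $q_1=q_{\rho_0}$ and
$q_2=q_{\rho_L}$, Taylor's formula gives
\[
\norm{\Lambda^\Gamma_{q_1}-\Lambda^\Gamma_{q_2}}\le Ce^{-\tau}+C/L\le Ce^{-\tau}.
\]
Since $W_2^{s+1}(X)$ is an algebra, \eqref{beta} gives
$\norm{q_j}_{W_2^s(X)}\le M$ for small $c_0$ and large $n$.

Where $|y|\le1$ we have $q_1=0$ and $q_2=q_\beta$. On $Z$, Poincar\'e's
inequality gives $\norm{\Delta\beta}_{L^2}\ge ch^{-2}\norm\beta_{L^2}\ge c\xi^{-s}$,
whereas $\norm{\nabla\beta\cdot\nabla\beta}_{L^2}\le C\xi^{-s-1}$. The conformal
map into $X$ has bounded derivative, so
$\norm{q_1-q_2}_{L^2(X)}\ge c\tau^{-s/2}$. It remains to choose the least $n$
for which $Ce^{-2^n}$ does not exceed the prescribed error.

\begin{proof}[Proof of Proposition \ref{cancel}]
{\bf Step 1: duality.} Suppose that no such $\eta$ exists. Separate the convex
set $B_\rho(\beta+\mathcal E)$ from the open ball of radius $e^{-\tau}$, and
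recall that the dual of the compact operators is the trace class. We get unit
vectors $v_k,v_k'\in\mathcal H_\rho$ and numbers $c_k$, $k\ge1$, with
$\sum|c_k|\le1$, such that $S=\sum c_ke^{2\rho}\nabla v_k\cdot\nabla v_k'$
satisfies
\begin{equation}\label{contra}
\Big|\int_Z\beta S\Big|\ge D:=e^{-\tau}+\sup_{\eta\in\mathcal E}\Big|\int_Z\eta S\Big|.
\end{equation}
We shall contradict this.

We pass to a first order system, as in Brown and Uhlmann \cite{BU}. For a unit
vector $v\in\mathcal H_\rho$ put $f=e^\rho(\partial_x-i\partial_y)v$. Then
$f(-\zeta)=-f(\zeta)$, and $|f|\le C$ for $|y|\le15$ by elliptic regularity.
Since $f(x,-y)=-e^\rho(\partial_x+i\partial_y)v(x,y)$, equation \eqref{cond}
becomes
\begin{equation}\label{dirac}
(\partial_x+i\partial_y)f(x,y)=p(x,y)f(x,-y),\qquad p=(\partial_x-i\partial_y)\rho.
\end{equation}
With $f_k,f_k'$ corresponding to $v_k,v_k'$, we also have
\begin{equation}\label{Sf}
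S(x,y)=-\tfrac12\sum c_k\big(f_k(x,y)f_k'(x,-y)+f_k'(x,y)f_k(x,-y)\big).
\end{equation}

\medskip\noindent{\bf Step 2: removal of the boundary layer.}
In $|y|<3$, the coefficient $p$ is supported in $|y|\le h$ and is entire in
$x$. It satisfies $|p|\le C\xi^{-1/4}|\alpha(x)|$ for $|\im x|\le2$. With
$\omega=\sin x\sinh y$,
\[
|\alpha(x+iy)|=\exp\big(-\xi(\omega-\omega^2+\cos^2x\cosh^2y)\big).
\]
Put $\ell(x+iy)=y-\frac12\sin x$. Then $|\alpha|\le e^{-\xi/5}$ on
$\{\ell=0\}$, and $|\alpha|\le1$ between this curve and the real axis. Fix an
absolute constant $\gamma\in(0,\frac1{20})$ such that $|\alpha|\le e^{-\xi/6}$
on the band $\{|\ell|\le4\gamma\}$. Let $\Omega$ be the union of the vertical
segments joining the real axis to points of the band. On $\Omega$ we have
$|\alpha|\le1$.

We claim that for $|y|\le h$ the function $f(\cdot,y)$ extends holomorphically
to $|\im x|<2$, with $|f|\le C$ on $\Omega$. To see this, write
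$f=f^0+\mathcal G(1_{|y|\le h}\,pf(x,-y))$, where $\mathcal G$ is convolution
with $\frac1{4\pi}\cot\frac\zeta2$ and $f^0$ is bounded and holomorphic in
$|y|<3$. Since $\mathcal G$ commutes with translations in $x$, the Neumann
series for this equation converges among bounded functions on
$\{|\im x|<5h\}\times[-h,h]$ that are holomorphic in $x$. This gives a bounded
extension to that strip.

The functions $f_\pm(\zeta)=f(\zeta\mp ih,\pm h)$ continue the original
holomorphic function $f$ from $h<\pm\im\zeta<3$. Integrating \eqref{dirac}
along $x+iy=\mathrm{const}$ gives
\begin{equation}\label{volt}
f(x,y)=f_\pm(x+iy)-i\int_{\pm h}^yp(x+i(y-t),t)\,f(x+i(y-t),-t)\,dt.
\end{equation}
With the upper sign, only points below $x$ occur in the integral. So
\eqref{volt} is a Volterra equation in $\im x$, and successive approximation
continues $f$ upward. The continuation is holomorphic, because
$\partial_{\bar x}f$ solves the homogeneous Volterra equation and vanishes
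initially. It is bounded on $\Omega$, where the integral operator has norm
$O(h)$. The lower sign continues $f$ downward, and the claim is proved.

Let $\chi$ be a smooth nondecreasing function with $\chi(t)=0$ for
$t\le-\gamma$ and $\chi(-t)=1-\chi(t)$. Define
\[
\tilde f=\chi(\ell)f_++(1-\chi(\ell))f_-\quad(|y|\le1),\qquad
\tilde f=f\quad(|y|\ge1).
\]
Then $\tilde f$ is smooth and odd, and $|\tilde f|\le C$ for $|y|\le15$.

Put $g(\zeta,t)=f(\zeta-it,t)$ for $|t|\le h$, so that $g(\cdot,\pm h)=f_\pm$.
A convex combination of the two equations \eqref{volt} gives, for
$|\ell(\zeta)|\le3\gamma$,
\[
g(\zeta,t)=\tilde f(\zeta)+\int_{-h}^hK_0(\zeta,t,t')\,g(\zeta-2it',-t')\,dt',
\qquad|K_0|\le e^{-\xi/6}.
\]
Iterate this $k_0=\lfloor\gamma/(2h)\rfloor$ times. The remainder is
$O(e^{-k_0\xi/6})$, which is $O(e^{-2\tau})$ for large $A$. Let $\mathfrak u$
be the uniform probability measure on $[-2h,2h]$, and let
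$\mathfrak m=\sum_{0\le k<k_0}e^{-k\xi/12}\mathfrak u^{*k}$. For
$|\ell(\zeta)|\le2\gamma$ we obtain
\begin{equation}\label{rep}
g(\zeta,t)=\tilde f(\zeta)+e^{-\xi/12}\int K(\zeta,t,u)\tilde f(\zeta+iu)\,
d\mathfrak m(u)+O(e^{-2\tau}),
\end{equation}
where $|K|\le1$ and $K$ does not depend on $f$. The measure $\mathfrak m$ is
supported in $[-\gamma,\gamma]$. Since $\tau h=\xi/A^2$, for large $A$ we have
\begin{equation}\label{mom}
\int e^{27\tau|u|}d\mathfrak m(u)\le2.
\end{equation}

\medskip\noindent{\bf Step 3: a transport equation and its weights.}
Put
\[
F(\zeta,\zeta')=\tfrac12\sum c_k\big(\tilde f_k(\zeta)\tilde f_k'(\zeta')
+\tilde f_k'(\zeta)\tilde f_k(\zeta')\big),\qquad
W(x,a,b)=F(x+i(a+b),x+i(a-b))
\]
for $|a|+|b|\le15$. The function $W$ is even in $b$, and
$W(-x,-a,b)=W(x,a,b)$. We usually suppress $x$, and write $\norm\cdot$ for the
norm of $L^2(\T,dx/2\pi)$. We have the crude bound
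\begin{equation}\label{crude}
\norm{W(a,b)}\le C\le CDe^\tau.
\end{equation}

Let $I_l=(2^{-l-1},2^{-l}]$ for $0\le l<n$, and $I_n=[0,2^{-n}]$. Define concave
functions $\psi_j$ on $[0,\infty)$ by $\psi_j(0)=0$, $\psi_j'=\lambda_{j,l}$ on
$I_l$, and $\psi_j'=2\tau$ on $(1,\infty)$. Then $\psi_1\le\psi_2$. For
$r\in I_l$ and $t\ge0$,
\begin{equation}\label{psi}
\psi_j(t)\le\psi_j(r)+\lambda_{j,l}(t-r),\qquad
(\lambda_{j,l}+N_{j,l})r\le\psi_j(r)+1,\qquad
\psi_2(r)\le\tau(l+2)2^{1-l}.
\end{equation}
For the second inequality, note that if $l<n$ the slope on $[0,r/2]$ is at
least $\lambda_{j,l}+2N_{j,l}$, and if $l=n$ then $N_{j,l}r\le1$. The third
follows by summing $\lambda_{2,l'}=2\tau(l'+1)$ over the intervals $I_{l'}$,
$l'\ge l$.

Set $E_j(r)=e^{\psi_j(r)+\tau r}$ and
\begin{gather*}
w_j(a,b)=\psi_j(|b|)+\tau\max\{|b|,|a|-y_j\},\qquad
w_j^*(a,b)=\psi_j(|a|)+\tau\big||b|-y_j\big|,\\
w=\min\{w_1,w_2,w_1^*,w_2^*\},\qquad \MM=D+\sup e^{-w(a,b)}\norm{W(a,b)}.
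\end{gather*}
All these weights are $\tau^2$-Lipschitz. For $|a|\le5$ we have
$\norm{W(a,b)}\le\MM E_1(|b|)$, and $\ln E_1$ is $27\tau$-Lipschitz.

In $\int\beta S$, use \eqref{Sf}, move the $x$-contour to $\{\ell=t\}$, and
average over $|t|\le\gamma$. Substitute $f(\zeta,\pm y)=g(\zeta\pm iy,\pm y)$
and \eqref{rep}. By \eqref{mom},
\begin{align}
\Big|\int_Z\beta S\Big|
&\le Ce^{-\xi/6}\Big(e^{-2\tau}+\sup_{|y|\le h}\iint\sup_{|a|\le1}
\norm{W(a,y+\tfrac{u-u'}2)}\,d\mathfrak m(u)\,d\mathfrak m(u')\Big)\notag\\
&\le Ce^{-\xi/6+27\tau h}\MM\le e^{-\xi/12}\MM.\label{gain}
\end{align}
To contradict \eqref{contra}, it therefore suffices to show that
$\MM\le\epsilon^{-C}D$. Let $\NN$ denote any quantity of the form
$\epsilon^{-C}D+\tau^C\mu\MM$, where $C$ may grow from line to line. Since
$\tau^C\mu\to0$, it is enough to prove
\begin{equation}\label{goal}
\norm W\le\NN e^{w_j^*}\quad\text{and}\quad\norm W\le\NN e^{w_j},\qquad j=1,2.
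\end{equation}

Let $\tilde p=1_{|y|>1}\,p$, so that $|\tilde p|\le\mu^2e^{-\tau\delta(y)}$. By
\eqref{dirac} and the symmetry of $F$,
\begin{equation}\label{R}
R(a,b):=(\partial_x+i\partial_a)W(a,b)
=\tilde p(a+b)W(-b,a)+\tilde p(a-b)W(b,a)+R'(a,b),
\end{equation}
where $R'=0$ unless $\min|a\pm b|\le1$. The term $R'$ comes from the region
$|y|\le1$, in which $(\partial_x+i\partial_y)\tilde f$ is a bounded multiple of
$f_+-f_-$, supported in $|\ell|\le\gamma$. So \eqref{rep} and \eqref{mom} give,
for $0\le r\le1$ and $|a|\le2$,
\begin{equation}\label{Rp}
\norm{R'(a,r)}\le Ce^{-\xi/12}\sum_\pm\int\norm{W(a+\tfrac u2,r\pm\tfrac u2)}\,
d\mathfrak m+Ce^{-2\tau}\le\mu^2\MM E_1(r).
\end{equation}

Write $W=\sum W_ke^{-ikx}$, and likewise for $R$. Then
\begin{equation}\label{ode}
\partial_aW_k=kW_k-iR_k.
\end{equation}
Let $P$ project onto a set of modes with $k\le\lambda$ if $a'<a$, or with
$k\ge\lambda$ if $a'>a$. Then \eqref{ode} and Parseval's identity give
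\begin{equation}\label{tr}
\norm{PW(a,b)}\le e^{\lambda(a-a')}\norm{PW(a',b)}
+\Big|\int_{a'}^ae^{\lambda(a-t)}\norm{R(t,b)}\,dt\Big|.
\end{equation}

\medskip\noindent{\bf Step 4: derivatives, and the values at $a=0$.}
Suppose that $2\le|a\pm b|\le14$, that $H\ge e^{-\tau}$, and that
$\norm W\le H$ within distance $\tau^{-2}$ of $(a,b)$ and of $(\pm b,a)$. We
claim that
\begin{equation}\label{grad}
\norm{\nabla_{x,a,b}W(a,b)}\le C\tau^3H.
\end{equation}
On the disc $|z-i(a+b)|<\tau^{-2}$ consider the $L^2(\T_x)^2$-valued function
\[
\mathbf f(z)=\Big(F(x+z,x+i(a-b)),\ \overline{F(x+\bar z,x+i(a-b))}\Big).
\]
It is bounded by $C$, and by $2H$ on the vertical diameter. By \eqref{dirac},
$\norm{\db\mathbf f}\le\norm{\mathbf f}$. So $\db\mathbf f=Q\mathbf f$ for a
measurable family $Q$ of operators of rank at most one, with $\norm Q\le1$.

We use the similarity principle (cf.\ \cite{Ve}). A Neumann series with the
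Cauchy transform of the disc solves $\db G=-GQ$ with $\norm{G-I}\le\frac12$.
Then $G\mathbf f$ is holomorphic, and $\ln\norm{G\mathbf f}$ is subharmonic. In
each half disc, the semicircle has harmonic measure at most $C/\tau$ at points
with $|z-i(a+b)|\le\tau^{-3}$. At such points
$\norm{\mathbf f}\le CH(1+1/H)^{C/\tau}\le CH$.

Now apply the interior gradient estimate for the elliptic system \eqref{dirac}
on this smaller disc, and integrate its square in $x$. This bounds the
derivatives of $F$ in its first variable by $C\tau^3H$. The second variable is
treated in the same way, and \eqref{grad} follows.

Let $\delta(b)\le1$, so that $S(\cdot,b)=-W(0,b)$. Near $(0,b)$ and $(\pm b,0)$
we have $w\le\tau\delta(b)+C$. By \eqref{grad}, mollifying $S$ at scale
$\epsilon^2$ changes $S(\cdot,b)$ by at most
$C\tau^3\epsilon^2\MM e^{\tau\delta(b)}$ in norm. On the other hand, $S$ is even
in $x$ and $y$, and the symmetrized mollifier multiplied by
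$c\epsilon^{2m+6}e^{-\tau\delta(b)}$ belongs to $\mathcal E$. Hence
\begin{equation}\label{diag}
\norm{W(0,b)}\le(\epsilon^{-C}D+C\tau^3\epsilon^2\MM)e^{\tau\delta(b)},
\qquad\delta(b)\le1.
\end{equation}

\medskip\noindent{\bf Step 5: the weight $w_j^*$.}
Fix $j$ and abbreviate $\lambda_l=\lambda_{j,l}$, $N_l=N_{j,l}$. By symmetry and
\eqref{crude}, we may assume that $a\in I_l$ for some $l$ and $|b-y_j|\le1$.

For $0\le t\le2$ we have $R'(t,b)=0$ and
$\delta(t\pm b)\ge(t-|b-y_j|)_+$. Bounding $W(\pm b,t)$ in \eqref{R} by means
of $w_j$, we get $\norm{R(t,b)}\le\mu\MM e^{w_j^*(t,b)}$.

Apply \eqref{tr} with $\lambda=\lambda_l$, taking $a'=0$ for the modes
$k\le\lambda_l$ and $a'=2$ for the others. The first inequality in \eqref{psi}
bounds the integrals by $C\mu\MM e^{w^*_j(a,b)}$. With \eqref{diag}, it also
bounds the term at $a'=0$ by $\NN e^{w_j^*(a,b)}$. The term at $a'=2$ is at most
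$Ce^{-2\tau}\le CD$. This proves the first inequality in \eqref{goal}.

\medskip\noindent{\bf Step 6: the weight $w_j$.}
We carry out this step first for $j=2$ and then for $j=1$. By symmetry and
\eqref{crude}, it suffices to estimate $W(a,r)$ for $r\in I_l$ and
$|a|\le y_j+1$.

Let $|t|\le y_j+2$. If $\tilde p(t\pm r)\neq0$, then
$\delta(t\pm r)=\big||t\pm r|-y_{j'}\big|$ for some $j'\le j$. Consequently
$w_{j'}^*(\mp r,t)\le\ln E_j(r)+\tau\delta(t\pm r)$. So \eqref{R} and
\eqref{Rp} give
\begin{equation}\label{src}
\norm{R(t,r)}\le\mu\MM E_j(r),\qquad|t|\le y_j+2.
\end{equation}

\emph{High modes.} Apply \eqref{tr} from $a'=\pm(y_j+2)$ with
$\lambda=\pm N_l$. The initial terms are at most
$e^{-N_l}\norm{W(y_j+2,r)}$. If $N_l=\tau$, this is at most $CD$. Otherwise
$j=1$ and $N_l\ge\psi_2(r)$ by \eqref{psi}. The case $j=2$, already proved,
then bounds it by $\NN e^{\tau r}$. Hence
\begin{equation}\label{high}
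\norm{P_{|k|\ge N_l}W(a,r)}\le\NN E_j(r),\qquad r\in I_l,\quad|a|\le y_j+1.
\end{equation}

\emph{Low modes.} Here we use the background $\rho_0$. Put $b=y_j+r$ and let
$\lambda_l\le k\le\lambda_l+N_l$. By \eqref{ode},
\begin{equation}\label{constr}
\int_0^2e^{-k(a-r)}R_k(a,b)\,da=ie^{-k(2-r)}W_k(2,b)-ie^{kr}W_k(0,b).
\end{equation}
By \eqref{diag} and the second inequality in \eqref{psi}, the right side is at
most $(\epsilon^{-C}D+\tau^C\epsilon^2\MM)E_j(r)$ in modulus.

On the left $R'=0$. Write $\tilde p=p^0+p^1$, where $p^0$ is
$(\partial_x-i\partial_y)\rho_0$ restricted to $y_j-1\le|y|\le y_j$. At the
points $a\pm b$ we have $|p^1|\le C\epsilon^2e^{-\tau|a-r|}$. The contribution
of $p^1$ to the integrand is therefore at most
\[
C\epsilon^2\MM\exp\big(\psi_j(a)+\tau\min\{a,r\}-k(a-r)\big)
\le C\epsilon^2\MM E_j(r),
\]
by \eqref{psi} and $\lambda_l\le k\le\lambda_l+\tau$.

Next, $p^0(a+b)=0$. The factor $p^0(a-b)$ vanishes unless $t=a-r\in[0,1]$, and
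then
\[
p^0(a-b)=-i\epsilon\sum_{l'}e^{-\lambda_{l'}t}\Big(\Theta'(t)e^{-i\lambda_{l'}x}
+(\Theta'-2\lambda_{l'}\Theta)(t)e^{i\lambda_{l'}x}\Big).
\]
Dividing \eqref{constr} by $\epsilon$, we obtain
\begin{equation}\label{J}
\Big|\sum_{l'}\int_0^1e^{-(k+\lambda_{l'})t}\Big(\Theta'W_{k-\lambda_{l'}}(b,r+t)
+(\Theta'-2\lambda_{l'}\Theta)W_{k+\lambda_{l'}}(b,r+t)\Big)dt\Big|\le\NN E_j(r).
\end{equation}

Since $k+\lambda_{l'}\ge\tau$, we have
$|W_{k+\lambda_{l'}}(b,r+t)|\le\NN E_j(r+t)$ by \eqref{high}, or by
\eqref{crude} if $r+t>1$. Moreover $E_j(r+t)\le E_j(r)e^{(k+\lambda_{l'})t}$ and
$\int_0^1|\Theta'|=1$. So these terms contribute at most $\NN E_j(r)$.

In the other terms $t\le\mu$. Near $(b,r)$ and $(\pm r,b)$ we have
$w\le\ln E_j(r)+C$. By \eqref{grad}, replacing $r+t$ by $r$ in these terms costs
at most $\tau^C\mu\MM E_j(r)$. For $l'\neq l$, the spacing of the frequencies
gives $|k-\lambda_{l'}|\ge N_l$, so \eqref{high} applies again.

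What remains of \eqref{J} is $W_{k-\lambda_l}(b,r)$ multiplied by
$\int_0^\mu e^{-(k+\lambda_l)t}\Theta'dt\ge\frac12$. Summing over the at most
$\tau+1$ values of $k$, we conclude that
\[
\norm{P_{0\le k\le N_l}W(y_j+r,r)}\le\NN E_j(r).
\]

Now apply \eqref{tr} from $a'=y_j+r$, with $\lambda=0$ if $a<a'$ and
$\lambda=\tau$ if $a>a'$. By \eqref{src},
\[
\norm{P_{0\le k\le N_l}W(a,r)}\le\NN E_j(r)e^{\tau(a-y_j-r)_+}\le\NN e^{w_j(a,r)},
\qquad|a|\le y_j+1.
\]
The modes $-N_l\le k\le0$ obey the same bound, because
$W_{-k}(-a,r)=W_k(a,r)$. With \eqref{high}, this completes the proof of
\eqref{goal}.

Thus $\MM\le\epsilon^{-C}D$. By \eqref{gain},
$|\int\beta S|\le e^{-\xi/12}\epsilon^{-C}D<D$ for large $n$, contrary to
\eqref{contra}. This proves Proposition \ref{cancel}, and with it Theorem
\ref{T2}.
\end{proof}

\end{document}
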